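\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{\bf\Large Tail asymptotics for the busy period of a Generalised Jackson Network with lognormal- and Weibull-type service times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the length $B$ of a busy period in a stable Generalised Jackson Network with renewal input. The exact asymptotics of $\P(B>x)$ are known when the heaviest service times have intermediate regularly varying tails. We treat a class of lighter tails that contains the lognormal laws and the Weibull laws of every shape $\beta\in(0,1)$.

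We prove the Principle of a Single Big Jump for every stable network that can empty. We show that the known formula extends to square-root insensitive tails, with coefficients in closed form, and that this range is sharp. Beyond it, we find explicit exact asymptotics whenever the backlog left by the big service has a single bottleneck. The exponent then contains correction terms determined by the bottleneck, which may be a light-tailed station. When two bottlenecks tie, this formula can fail by an unbounded factor.
\end{abstract}

\noindent{\bf Keywords:} Generalised Jackson Network, Busy Period, Weibull Distribution, Square-Root Insensitivity, Principle of a Single Big Jump, Bottleneck

\noindent{\it MSC (2020):} 60K25, 60F10, 60K20

\section{Introduction}

In a heavy-tailed $GI/GI/1$ queue with load $\rho<1$, a long busy period is typically caused by one long service near its beginning. If $\nu$ is the number of customers in the period and $\sigma$ is a service time, this suggests
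\begin{equation}\label{one}
\P(B>x)\sim\E\nu\;\P(\sigma>(1-\rho)x).
\end{equation}
Zwart \cite{Z} proved \eqref{one} for intermediate regularly varying ($\mathcal{IRV}$) tails. It was extended in \cite{JM,BDK} to classes of tails heavier than $e^{-\sqrt x}$. The role of this threshold is explained in \cite{AKS,FK}. For lighter Weibull-type tails, Denisov and Shneer \cite{DS} found the exact asymptotics for the $M/G/1$ queue and for first passage times of random walks. Their formulae contain terms of the Cram\'er series, as in Nagaev's theorems on sums \cite{N}.

Less is known for networks. The stationary maximal dater of a Generalised Jackson Network (GJN) is studied in \cite{BF04,BFL}, and logarithmic asymptotics for fluid networks with Weibull input are given in \cite{BRZ}. The work closest to ours is that of Foss, Miyazawa and Yuan \cite{FMY}. For $\mathcal{IRV}$ service times and unbounded inter-arrival times, they proved that
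\begin{equation}\label{fmy}
\P(B>x)\sim\E\nu\sum_k\E N_k\,\P(\sigma_k>u_kx),
\end{equation}
where $N_k$ is the number of visits of a customer to station $k$ and the $u_k$ are computed by an algorithm. They remark, without proof, that their scheme extends to square-root insensitive tails under further assumptions, and they draw attention to Weibull tails with $\beta\in(1/2,1)$. We know of no exact asymptotics for the busy period of a network in that range.

We prove three theorems. The first reduces $\P(B>x)$ to the case where the big service is the first one, for all $\beta<1$ and without any assumption on the bottlenecks. The second determines when \eqref{fmy} holds. The third gives the formula that replaces \eqref{fmy} beyond the square-root threshold. It requires a unique bottleneck, which is the generic case, and a tail bound on the inter-arrival times.

We use the monotonicity properties and the upper-bound queue of Baccelli and Foss \cite{BF94,BF04}. Draining times of the form \eqref{tau} below are familiar from the bottleneck analysis of fluid networks, see \cite{CM,BFL}. Truncation followed by an exponential change of measure is the classical method for sums \cite{N}. The main new step is a sample-path comparison (Lemmas \ref{comp} and \ref{path}) that replaces the network by one station, with an error small enough to survive the change of measure.

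Section \ref{s2} contains the model and the results, and Section \ref{s3} the tools. Section \ref{s4} gives upper and lower bounds, and Section \ref{s5} the Principle of a Single Big Jump. In Section \ref{s6} we complete the proofs and discuss two examples. Section \ref{s7} lists what remains open. The Appendix bounds the time to empty the network.

{\bf Notation.} Limits are taken as $x\to\infty$. We write $f\gtrsim g$ if $\liminf f/g\ge1$. The letters $c,C$ denote positive constants that may change from line to line. Vectors are rows, $e_k$ is the $k$th unit vector and $|\cdot|$ is the $\ell_1$ norm.

\section{Description of the model and the main results}\label{s2}

There are $K$ single-server FIFO stations. Customers $0,1,2,\ldots$ arrive at times $0=T_0<T_1<\cdots$. The inter-arrival times $t_n=T_n-T_{n-1}$ are i.i.d.\ with mean $a<\infty$. Service times at station $k$ are i.i.d.\ copies of a positive random variable $\sigma_k$ with mean $b_k=1/\mu_k$. A new customer goes to station $k$ with probability $p_{0,k}$. After a service at $k$, it goes to $l$ with probability $p_{k,l}$, and otherwise leaves. All these variables and decisions are independent.

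We assume that $P=(p_{k,l})_{1\le k,l\le K}$ has spectral radius less than one and put $R=(I-P)^{-1}$. Let $N_k$ be the number of visits of a customer to $k$, with $\E N_k>0$, and let $\widetilde S$ be its total service time. Put
\[
\alpha_k=\E N_k/a,\qquad \rho_k=\alpha_kb_k,\qquad g_k=\mu_k-\alpha_k .
\]
Customer $0$ finds the network empty. Let $B$ be the first time at which it is empty again (paths are right-continuous), and let $\nu$ be the number of customers served by then. We assume throughout that
\begin{equation}\label{stab}
\max_k\rho_k<1\qquad\text{and}\qquad\P(t_1>\widetilde S)>0,
\end{equation}
with $t_1$ and $\widetilde S$ independent. The second condition is weaker than unbounded support of $t_1$. It is also necessary: if it fails, no customer leaves before the next one arrives, and $B=\infty$.

Define
\begin{equation}\label{tau}
\tau_k=1+\frac{\alpha_k}{R_{kk}}\max_j\frac{R_{kj}}{g_j},\qquad u_k=\frac1{\tau_k}.
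\end{equation}
A station $j$ attaining the maximum is called a {\it bottleneck for $k$}. These $u_k$ coincide with the coefficients in \eqref{fmy}, see Remark \ref{same}.

Let $\mathcal H$ be the class of non-decreasing functions $\Lambda$ such that $\Lambda(x)/\log x\to\infty$ and $\Lambda(x)/x^\kappa$ is eventually non-increasing for some $\kappa\in(0,1)$. Conditions of this kind are used in \cite{JM,BDK}. We call $\Lambda$ {\it smooth with index} $\beta\in[0,1)$ if it is eventually $C^2$ and
\[
x\Lambda'(x)\to\infty,\qquad x\Lambda''(x)/\Lambda'(x)\to\beta-1 .
\]
Then $\Lambda'$ is regularly varying, $x\Lambda'(x)/\Lambda(x)\to\beta$, and $\Lambda\in\mathcal H$.

{\bf Heavy-tail assumptions (HTA).} There are $\Lambda\in\mathcal H$ and a non-empty set $\K$ of stations such that
\begin{itemize}
\item for $k\in\K$, $\P(\sigma_k>x)\sim e^{-\Lambda_k(x)}$, where $\Lambda_k\in\mathcal H$ and $\Lambda_k(u_kx)\sim\Lambda(x)$;
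\item for $k\notin\K$, $\liminf\{-\log\P(\sigma_k>u_kx)\}/\Lambda(x)>1$.
\end{itemize}
For example, HTA hold with smooth $\Lambda_k$ if each service time is lognormal, Weibull or light-tailed, and not all are light-tailed.

Let $B_k(y)$ be the length of the busy period when customer $0$ starts at station $k$ with a {\it special service} of length $y$. With $\sigma_k$ independent of everything else, put
\[
\Pi_k(x)=\P\big(B_k(\sigma_k)>x,\ \sigma_k>u_kx/2\big).
\]

\begin{theorem}\label{T1}
Under \eqref{stab} and HTA, we have $\E\nu<\infty$ and
\[
\P(B>x)\sim\E\nu\sum_{k\in\K}\E N_k\,\Pi_k(x).
\]
\end{theorem}

For $\Lambda_k\in\mathcal H$, square-root insensitivity, $\P(\sigma_k>x-\sqrt x)\sim\P(\sigma_k>x)$, is equivalent to $\Lambda_k(x)=o(\sqrt x)$.

\begin{theorem}\label{T2}
Assume \eqref{stab}, HTA and $\E t_1^2<\infty$. If $\Lambda(x)=o(\sqrt x)$, then \eqref{fmy} holds with the $u_k$ from \eqref{tau}. Conversely, if the $\Lambda_k$ are smooth, $\Var t_1>0$ and \eqref{fmy} holds, then $\Lambda(x)=o(\sqrt x)$.
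\end{theorem}

To state the third theorem, fix $k\in\K$ and a bottleneck $j$ for $k$. Let $\xi$ be the total service time of a customer at $j$. Let $\xi^+$ be the part of it received from the customer's first arrival at $k$ onwards, with $\xi^+=0$ if $k$ is not visited. Then
\begin{equation}\label{means}
\frac{\E\xi}a=\rho_j,\qquad\rho^+:=\frac{\E\xi^+}a=\frac{\alpha_kR_{kj}b_j}{R_{kk}},\qquad\tau_k=1+\frac{\rho^+}{1-\rho_j}.
\end{equation}
Define $\eta,\eta^+,\gamma,\lambda$ as formal power series in $\varphi$, without constant terms, by
\begin{equation}\label{exps}
\E e^{\varphi\xi}\,\E e^{-\eta t_1}=1,\quad\E e^{\varphi\xi^+}\,\E e^{-\eta^+t_1}=1,\quad\gamma=\varphi-\eta,\quad\lambda=\gamma+\eta^+ .
\end{equation}
Eliminating $\varphi$ gives $\gamma=u_k\lambda-v_k\lambda^2/2+\cdots$, where
\begin{equation}\label{vk}
v_k=\frac{u_k^2}{a(1-\rho_j)^2}\Big[(1-u_k)\Var(\xi-\rho_jt_1)+u_k\Var(\xi^+-\rho^+t_1)\Big].
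\end{equation}
If $\Lambda_k$ is smooth with index $\beta$, let $\gamma_k(\lambda)$ be the polynomial formed by the terms of this series of degree at most $d=\lfloor1/(1-\beta)\rfloor$, and put
\begin{equation}\label{Phi}
\Phi_k(x)=\min_{u_kx/2\le y\le x}\Big\{\Lambda_k(y)-y\Lambda_k'(y)+x\,\gamma_k\big(\Lambda_k'(y)\big)\Big\}.
\end{equation}

\begin{theorem}\label{T3}
Assume \eqref{stab} and HTA, with $\Lambda_k$ smooth of any index $\beta\in[0,1)$, and let $\P(t_1>x)=O(e^{-c\Lambda(x)})$ for some $c>0$. If each $k\in\K$ has only one bottleneck, then
\begin{equation}\label{main}
\P(B>x)\sim\E\nu\sum_{k\in\K}\E N_k\,e^{-\Phi_k(x)} .
\end{equation}
Without uniqueness, \eqref{main} holds with $\gtrsim$ in place of $\sim$, for any choice of bottlenecks.
\end{theorem}

\begin{remark}
For $\beta<2/3$, Taylor's formula gives
\[
\Phi_k(x)=\Lambda_k(u_kx)-\tfrac12v_k\,x\,\Lambda_k'(u_kx)^2+o(1).
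\]
Example \ref{tie} shows that the uniqueness assumption cannot be dropped.
\end{remark}

\section{Auxiliary models and properties, and the scheme of the proofs}\label{s3}

\subsection{Sample-path and distributional properties}

We attach the random variables to the stations. The $m$th service at station $k$ lasts $\sigma_{k,m}$ and is followed by the $m$th routing decision of that station. The decisions at the entrance form a further sequence. We call these sequences {\it stacks} and their terms {\it entries}. The following facts are known, see \cite{SY,BF94} and the summary in \cite[Section 3]{FMY}.
\begin{itemize}
\item[(M1)] All service completion times are non-decreasing functions of the service times and of any delays imposed on the servers or at the entrance.
\item[(I)] If finitely many customers are admitted, the number of entries used from each stack until they have all left does not depend on any timing.
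\item[(M2)] For a given arrival process, the time to empty the network is stochastically non-decreasing in the initial queue lengths and residual service times.
\item[(S)] The time $X_L^0$ needed to clear $L$ customers who enter an empty network together satisfies $\E X_L^0/L\to\max_kb_k\E N_k$ as $L\to\infty$.
\end{itemize}
By (I), we may assign entries to customers by sending them through the network one at a time. This defines the {\it isolation order} of the entries. The routes obtained are i.i.d., and the unused entries remain independent with their original laws. The same applies when a station is regarded as an exit.

The network empties in $[T_n,T_{n+1})$ exactly when all entries of customers $0,\ldots,n$ are completed before $T_{n+1}$. Hence $B$ is non-decreasing in service times and delays, and $B_k(y)$ is non-decreasing in $y$.

\subsection{Truncation}

We use one $\kappa$ for $\Lambda$ and all $\Lambda_k$, and put $\vartheta=\Lambda(x)/x$. For fixed $v\le1$ and large $x$, we have $\Lambda(vx)\ge v^\kappa\Lambda(x)$. Also $\Lambda_k(y+s)-\Lambda_k(y)\le s\Lambda_k(y)/y$ for large $y$. So for $k\in\K$, uniformly in $y\ge u_kx/2$ and $s\ge0$,
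\begin{equation}\label{haz}
\P(\sigma_k>y)\le(1+o(1))\,e^{C\vartheta s}\,\P(\sigma_k>y+s).
\end{equation}

A {\it state} $z$ consists of the queue lengths, the residual times of services already begun, and the time to the next arrival. We also allow the entrance to be closed for an initial time $w$, during which the network counts as non-empty. Let $|z|$ be the sum of the queue lengths, the residual service times and $w$. The state at time $t$ is $Z(t)$.

The {\it weight} of a service is one plus its length. Let $V$ be the sum of $|z|$ and the weights of all further services begun before the network empties. The time to empty the network is at most $V$.

\begin{lemma}\label{empty}
There are $c_0,C>0$ such that, for all large $r$, the network with service times $\sigma_{k,m}\wedge r$ satisfies
\[
\E_ze^{sV}\le e^{Cs(1+|z|)},\qquad0\le s\le c_0\Lambda(r)/r .
\]
In the original network, $\P_z(V\ge v)\le e^{-c_0\Lambda(v)/2}$ for $v\ge C(1+|z|)$. Both bounds remain true if one station is regarded as an exit.
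\end{lemma}

The proof is in the Appendix. For $\eps>0$, the {\it truncated network} has service times $\sigma_{k,m}\wedge\eps x$. A special service is never truncated. Put $\theta=c_0\Lambda(\eps x)/(\eps x)$. Then $\theta=O(x^{\kappa-1})$ and
\[
\theta\ge c_0\eps^{\kappa-1}\vartheta,
\]
so $\theta/\vartheta$ is as large as we wish when $\eps$ is small. By \eqref{mom} below, we may take $c_0$ so small that $\E\sigma^2e^{2\theta\sigma}$ is bounded for every truncated service time $\sigma$.

A quantity is {\it negligible} if it is $O(e^{-(1+c)\Lambda(x)})$ for some $c>0$, which may depend on $\eps$. Multiplication by a power of $x$ preserves negligibility. For fixed $c$, the quantity $e^{-c\theta x}$ is negligible when $\eps$ is small.

\subsection{A comparison lemma}

Fix a small $\delta\ge0$ and let $H=\lceil C_0x\rceil$, with $C_0$ a large constant. Let $\Delta$ be the least number not smaller than $1$ such that, over every block of $n$ consecutive indices $m\le H$, each of the sums
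\[
\pm\sum(\sigma_{k,m}\wedge\eps x-b_k),\quad\pm\sum\big(\mathbf 1\{\text{decision $m$ at $k$ is $l$}\}-p_{k,l}\big),\quad\sum(a-t_m)
\]
is at most $\delta n+\Delta$. The second sum includes $k=0$. On $\{\Delta\le x\}$, no index larger than $H$ is used by time $2x$.

\begin{lemma}\label{Delta}
(a) If $\delta>0$, then $\P(\Delta>z)\le CHe^{-\theta z}$ for large $x$ and all $z$.

(b) If $\delta=0$ and $\E t_1^2<\infty$, then $\Delta/\sqrt x$ is tight and $\E e^{s\Delta}\le Ce^{Cs^2x}$ for $0\le s\le\theta$.
\end{lemma}
\begin{proof}
Let $\chi$ be one of the summands. In (a), $\E e^{\theta(\chi-\delta)}\le1$ for large $x$. Apply the maximal inequality from each of the $H$ starting points.

In (b), truncation changes the means by $o(1/x)$, so we may centre $\chi$. Tightness follows from Kolmogorov's inequality, and $\E e^{s\chi}\le e^{Cs^2}$. The largest block sum ending at $m$ is a submartingale in $m$, and it is distributed as the maximum of the first $m$ partial sums. Doob's $L^2$ inequality, applied twice, gives the bound.
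\end{proof}

We say that a server is {\it blocked} during a special service, and during the first $(\sigma-\eps x)^+$ time units of any other service of length $\sigma$. During the rest of a service it is {\it working}.

Let $Q(t)$ be the vector of queue lengths and $U(t)=Q(t)R$. Thus $U_i(t)$ is the expected number of services at $i$ still needed by the customers present. An arrival increases $U_i$ by $\E N_i$ on average. Since $PR=R-I$, a service completion at $l$ changes $U_i$ by $-\mathbf 1\{l=i\}$ on average.

For an interval $D\subset[0,2x]$ of length $|D|$, let $A(D)$ be the number of arrivals, $J_i(D)$ the working time of server $i$, and $U_i(D)$ the increment of $U_i$. On $\{\Delta\le x\}$, the definition of $\Delta$ gives
\begin{equation}\label{incr}
\begin{split}
U_i(D)&=\E N_i\,A(D)-\mu_iJ_i(D)+O(\delta|D|+\Delta),\\
A(D)&\le|D|/a+O(\delta|D|+\Delta).
\end{split}
\end{equation}
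The implied constants do not depend on $\eps$, $\delta$ or $C_0$. Moreover, the residual service time of a working server is at most $C\Delta$.

\begin{lemma}\label{comp}
Let $\overline Q(t)\ge0$ be a c\`adl\`ag vector function on $[t',t'']$, and put $E=U-\overline QR$. Suppose that, for each $i$, both $E_i(t')$ and the increment of $E_i$ over any interval on which $Q_i>0$ (including a jump at its left end) are at most $h\ge0$. Then $E_i\le Ch$ on $[t',t'']$ for all $i$.
\end{lemma}
\begin{proof}
We have $E=Q-\overline Q+EP$. Hence $E_i\le\sum_lE_lp_{l,i}$ whenever $Q_i=0$. Let $\pi=(1,\ldots,1)R$, so that $\pi_i=1+\sum_l\pi_lp_{l,i}$, and let $m=\sup_{i,t}E_i(t)^+/\pi_i$. Going back from time $t$ to the start of the current busy stretch of station $i$, or to $t'$, we get
\[
E_i(t)\le\max\{2h,\ m(\pi_i-1)+h\}.
\]
For an $i$ attaining the supremum, this gives $m\le2h$.
\end{proof}

\subsection{The scheme of the proofs}

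We first show that, up to a negligible event, $\{B>x\}$ requires exactly one service longer than $\eps x$. We then move this service to the beginning of the period, which gives Theorem \ref{T1}. It remains to average the tail of $\sigma_k$ over the {\it threshold}
\[
Y=\inf\{y\ge0:\ B_k(y)>x\}\le x,
\]
which we always compute in the truncated network. For Theorem \ref{T2}, it is enough to know that $Y-u_kx$ is of order $\sqrt x$. For Theorem \ref{T3}, we find the exact asymptotics of $\E e^{-\lambda Y}$ and approximate the tail of $\sigma_k$ by a mixture of exponentials.

\section{Upper and lower bounds}\label{s4}

\subsection{Upper bound}

\begin{lemma}\label{fluid}
Let the network start with one customer, and let $d_k$ be the time in $[0,x]$ for which server $k$ is blocked. On $\{\Delta\le x\}$,
\begin{equation}\label{small}
|Z(t)|\le C(\delta x+\Delta)
\end{equation}
for all $t\in[0,x]$ outside a set of measure at most $\sum_k\tau_kd_k$. In the truncated network with a special service of length $y\le u_kx$ at $k$, \eqref{small} holds at $t=\tau_ky$.
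\end{lemma}
\begin{proof}
Let $\overline Q(0)=0$, and let $\overline Q_k$ grow at rate $\alpha_k/R_{kk}$ while $k$ is blocked. When no server is blocked, let the first positive coordinate $\overline Q_k$, if there is one, decrease at rate $1/\max_j(R_{kj}/g_j)$. Other coordinates stay constant.

The slope of $(\overline QR)_i$ is always at least $-g_i$, and it is at least $\alpha_i=-g_i+\mu_i$ while $i$ is blocked. By \eqref{incr}, Lemma \ref{comp} applies with $h=C(\delta x+\Delta)$. So \eqref{small} holds whenever $\overline Q=0$ and no server is blocked. By \eqref{tau}, a unit of blocked time at $k$ is followed by at most $\tau_k-1$ units of draining. Both claims follow.
\end{proof}

For $0\le z\le u_kx$ and $y=u_kx-z$, the event $\{Y<y\}$ implies $B_k(y)>\tau_ky+z$. Apply Lemma \ref{empty} at time $\tau_ky$, and then Lemma \ref{fluid}. For $0\le s\le\theta$ we obtain
\begin{equation}\label{Ytail}
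\P(Y<u_kx-z)\le e^{-sz}\,\E e^{Cs(\delta x+\Delta)} .
\end{equation}
(On $\{\Delta>x\}$ we have used $1\le e^{s(\Delta-z)}$.) Taking $s=c\theta$ and a small $\delta>0$, and using Lemma \ref{Delta}(a), we get
\begin{equation}\label{Ysmall}
\P(Y<u_kx/2)\le CHe^{-c\theta x}.
\end{equation}

\subsection{Lower bound}\label{s42}

Fix $k\in\K$, a bottleneck $j$ for $k$, and $y\le x$. In the system $B_k(y)$, assign the entries in three groups.
\begin{enumerate}
\item Follow each customer arriving in $(0,y]$ until it leaves or reaches $k$.
\item Complete the route of customer $0$, and then the routes of these customers.
\item Follow the later customers one at a time.
\end{enumerate}
The resulting pairs $(\xi_n,\xi_n^+)$, $n\ge1$, are i.i.d.\ and independent of the arrival times. For $t\ge y$ put
\[
W_y(t)=\sum_{0<T_n\le y}\xi^+_n+\sum_{y<T_n\le t}\xi_n-(t-y).
\]
By (I), only entries of the first group can be served before time $y$. So the total work that the customers present at time $t$ still require from $j$ equals
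\begin{equation}\label{work}
W_y(t)+I_j(t)+r_y .
\end{equation}
Here $I_j(t)$ is the idle time of $j$ in $[y,t]$. The term $r_y\ge0$ consists of the work of customer $0$ at $j$ after the special service, and the work at $j$ in the first group that is unfinished at time $y$. In particular,
\begin{equation}\label{low}
W_y>0\ \text{ on }[y,x]\quad\Longrightarrow\quad B_k(y)>x .
\end{equation}

By \eqref{means} and the law of large numbers, $\P(B_k((1+\zeta)u_kx)>x)\to1$ for every $\zeta>0$. Hence
\begin{equation}\label{loglow}
\Pi_k(x)\ge e^{-(1+o(1))\Lambda(x)},
\end{equation}
so negligible terms are $o(\Pi_k(x))$.

If $\E t_1^2<\infty$, apply the functional central limit theorem for renewal-reward processes with $y=u_kx+z\sqrt x$. The process $W_y$ has negative drift, so its infimum on $[y,x]$ is $W_y(x)+o_p(\sqrt x)$. With $\mathcal N$ standard normal, we get
\begin{equation}\label{clt}
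\liminf\P\big(B_k(u_kx+z\sqrt x)>x\big)\ge\P(\sqrt{v_k}\,\mathcal N<z),\qquad z\in\mathbb R .
\end{equation}

\begin{remark}\label{same}
The bounds \eqref{Ytail} and \eqref{low} show that $B_k(y)/y\to\tau_k$ in probability as $y\to\infty$. In \cite[Section 6.1]{FMY}, this limit is the fluid emptying time $1/u_k$, which depends only on the means and the routing. So \eqref{tau} replaces the algorithm of \cite{FMY} in the $\mathcal{IRV}$ case too.
\end{remark}

\section{Principle of a Single Big Jump}\label{s5}

\subsection{There is only one long service}

Let $G_\eps$ be the following event: among the service times $\sigma_{k,m}$, $1\le k\le K$, $m\le H$, one belongs to a station $k\in\K$ and exceeds $(1-\eps)u_kx$, and all the others are at most $\eps x$.

\begin{lemma}\label{onejump}
Let the network start with one customer at any station. For every sufficiently small $\eps$, the probability $\P(B>x,\ G_\eps^c)$ is negligible.
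\end{lemma}
\begin{proof}
{\it Step 1.} We claim that for each $\zeta>0$ there is $\eps'\in(0,\eps)$ such that, up to a negligible event, $B>x$ implies
\begin{equation}\label{total}
\sum_k\sum_{m\le H}\tau_k\sigma_{k,m}\mathbf 1\{\sigma_{k,m}>\eps'x\}\ge(1-\zeta)x .
\end{equation}
Take a small $\omega>0$ and call a time $t$ {\it calm} if $|Z(t)|\le\omega^2x$. Let $s_1$ be the first calm time, and $s_{i+1}$ the first calm time not before $s_i+\omega x$. By Lemma \ref{empty}, the probability that the busy period lasts another $\omega x$ from a calm state is at most $e^{-c_0\omega^\kappa\Lambda(x)/2}$. So for $n=\lceil4/(c_0\omega^\kappa)\rceil$,
\[
\P(s_{n+1}<B)\le e^{-2\Lambda(x)}.
\]
If $s_{n+1}\ge B>x$, the calm times in $[0,x]$ have measure at most $n\omega x$. This is less than $\zeta x$ for small $\omega$, because $\kappa<1$.

Now take $\delta>0$ with $2C\delta\le\omega^2$, where $C$ is from \eqref{small}. Choose the truncation level $\eps'$ so that $\P(\Delta>\delta x)$ is negligible. On $\{\Delta\le\delta x\}$, Lemma \ref{fluid} bounds the measure of the times that are not calm by the left side of \eqref{total}. This proves the claim.

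{\it Step 2.} Give an entry $\sigma_{k,m}>\eps'x$ the size $v=\min(\tau_k\sigma_{k,m}/x,1)$, and give the other entries size $0$. By HTA, uniformly in $w\in[\eps',1]$,
\[
\P(v\ge w)\le e^{-(1-o(1))w^\kappa\Lambda(x)}.
\]
Hence $\E e^{s\Lambda(x)v^\kappa}\le1+O(e^{-c\Lambda(x)})$ for each $s<1$. There are only $KH$ entries. By the exponential Chebyshev inequality, $\P(\sum v^\kappa\ge b)$ is therefore negligible for every fixed $b>1$.

If \eqref{total} holds and no size exceeds $1-\eps$, then
\[
\sum v^\kappa\ge(1-\eps)^{\kappa-1}(1-\zeta),
\]
which exceeds $1$ for small $\zeta$. If one size exceeds $1-\eps$ and another entry exceeds $\eps x$, then $\sum v^\kappa\ge(1-\eps)^\kappa+\eps^\kappa>1$. Finally, for $k\notin\K$ and small $\eps$, the probability $H\,\P(\sigma_k>(1-\eps)u_kx)$ is negligible. These cases cover $G_\eps^c$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By Lemma \ref{empty}, $V$ has moments of all orders. So do $\nu$ and the number $N_k^B$ of services at $k$ in the busy period. Wald's identity gives $\E N_k^B=\E\nu\,\E N_k$.

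{\it Shifts.} Fix $k\in\K$ and $\zeta>0$. By the law of large numbers there is $h$ such that, for every $s\ge0$, an arrival occurs in $[s,2s+h]$ with probability at least $1/(1+\zeta)$. Applying (M2) at the first such arrival gives
\[
\P(B_k(y+s)>x-s)\le(1+\zeta)\,\P(B_k(y+3s+h)>x).
\]
The function $y\mapsto\P(B_k(y)>x)\mathbf 1\{y>u_kx/2\}$ is non-decreasing, so \eqref{haz} can be integrated against it. Uniformly in $s\ge0$, this yields
\begin{equation}\label{shift}
\begin{split}
f_k(s)&:=\P\big(B_k(\sigma_k+s)>x-s,\ \sigma_k>u_kx/2\big)\\
&\le(1+\zeta+o(1))\,e^{C\vartheta s}\,\Pi_k(x).
\end{split}
\end{equation}
In the same way, for any fixed $h$,
\begin{equation}\label{shift2}
\P\big(B_k(\sigma_k-h)>x,\ \sigma_k-h>u_kx/2\big)\gtrsim\Pi_k(x).
\end{equation}

{\it Lower bound.} Let $F_{k,m}$ be the event that the $m$th service at $k$ starts before $B$, all other services started no later than it last at most $h$, and the next arrival follows its start within time $h$. This event is independent of $\sigma_{k,m}$. For large $x$, the events $F_{k,m}\cap\{\sigma_{k,m}>u_kx/2+h\}$ are disjoint. Apply (M2) at the next arrival, and then \eqref{shift2}. For every $m_0$, we get
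\[
\P(B>x)\gtrsim\sum_{k\in\K}\Pi_k(x)\sum_{m\le m_0}\P(F_{k,m}).
\]
As $h\to\infty$ and $m_0\to\infty$, the inner sum tends to $\E N_k^B$.

{\it Upper bound.} Fix a small $\delta>0$, a small $\omega>0$, and then a small $\eps$. Let $V'\le V$ be the value of $V$ in the truncated network. By Lemmas \ref{empty}, \ref{Delta}(a) and \ref{onejump}, we may restrict attention to the event
\[
\{B>x\}\cap G_\eps\cap\{\Delta\le x,\ V'\le\omega x\}.
\]
On this event the two networks have different busy periods, so the truncated one uses an entry larger than $\eps x$. Take the first such entry in the isolation order. Its index is at most $V'\le H$, so it is the exceptional entry of $G_\eps$. Suppose that it is the $m$th service of customer $n$ at $k\in\K$. Let $\sigma$ be its length, and let $\Sigma\le\omega x$ be the total weight of the entries preceding it.

Let $A_{n,k,m}$ be the event that $\nu>n$, customer $n$ visits $k$ at least $m$ times, and all entries preceding its $m$th service there are at most $\eps x$. Given these entries and $T_1,\ldots,T_n$, the variable $\sigma$, the unused entries and the later inter-arrival times are independent and have their original laws.

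We now introduce delays. Hold customer $n$ at the entrance until its predecessors have left, and let it travel alone up to the long service. Since $\nu>n$, some server is active throughout this stage. So the stage ends by time $\Sigma$, and $T_n\le\Sigma$. Start the long service at time $\Sigma$, and hold all later customers until then. Seen from time $T_n$, the result is the system $B_k(y)$, $y=\sigma+\Sigma-T_n$, with the entrance closed until time $\Sigma-T_n$.

Closing the entrance does not change the emptying time if the stations other than $k$ are all empty at some time in $[\Sigma-T_n,y)$. Indeed, at such a time the delayed system has completed every entry that can be completed while $k$ is blocked. By (M1) and (I), it is then in the same state as the system with an open entrance.

On $G_\eps\cap\{\Delta\le x\}$, these stations behave up to time $u_kx/2$ as the truncated network with $k$ as an exit. By Lemma \ref{empty}, the conditional probability that the latter has not emptied by then is at most
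\[
e^{\theta(C(1+\omega x)-u_kx/2)}\le e^{-c\theta x}.
\]
Since $n,m\le x+1$, these cases are negligible in total. In all other cases $B\le\Sigma+B_k(\sigma+\Sigma)$. By \eqref{shift} and \eqref{loglow},
\begin{align*}
\P(B>x)&\le\sum_{k\in\K}\Big(o(\Pi_k(x))+\sum_{n,m}\E\big[f_k(\Sigma);A_{n,k,m}\big]\Big)\\
&\le(1+\zeta+o(1))\sum_{k\in\K}\Pi_k(x)\,\E\big[N_k^Be^{C\vartheta V'}\big].
\end{align*}
For small $\eps$, Lemma \ref{empty} gives $\E e^{2C\vartheta V'}\to1$. Hence $e^{C\vartheta V'}\to1$ in $L^2$, and the last expectation tends to $\E N_k^B$. Let $\zeta\to0$. \qed

\section{Completion of the proofs}\label{s6}

Fix $k\in\K$ and write $u=u_k$. Truncation can only decrease $B_k(\sigma_k)$. On $G_\eps\cap\{\Delta\le x,\ \sigma_k>ux/2\}$, it does not affect the network up to time $x$. So Lemma \ref{onejump} and \eqref{loglow} give, for every small $\eps$,
\begin{equation}\label{PiY}
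\Pi_k(x)\sim\E\exp\{-\Lambda_k(Y\vee ux/2)\}.
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

Let $\Lambda(x)=o(\sqrt x)$, that is, $\vartheta\sqrt x\to0$. By \eqref{clt} and \eqref{haz}, with $z$ arbitrarily large, $\Pi_k(x)\gtrsim\P(\sigma_k>ux)$. In the other direction, \eqref{PiY} and \eqref{haz} give
\[
\Pi_k(x)\le(1+o(1))\,\P(\sigma_k>ux)\,\E e^{C_1\vartheta(ux-Y)^+}
\]
with a constant $C_1$. Use \eqref{Ytail} with $\delta=0$ and $s=M\vartheta$, where $M>C_1$ and $\eps$ is small. By Lemma \ref{Delta}(b), $e^{Cs\Delta}$ tends to $1$ in probability and is bounded in $L^2$, so its mean tends to $1$. Thus
\[
\limsup\E e^{C_1\vartheta(ux-Y)^+}\le1+\frac{C_1}{M-C_1}.
\]
As $M$ is arbitrary, $\Pi_k(x)\sim\P(\sigma_k>ux)$. The terms of \eqref{fmy} with $k\notin\K$ are negligible, so Theorem \ref{T1} gives \eqref{fmy}.

For the converse, suppose that $\Lambda(x)/\sqrt x$ tends to a limit in $(0,\infty]$ along some sequence. Then $\beta\ge1/2$, and $\sqrt x\,\Lambda_k'(ux)\to c_k\in(0,\infty]$ along this sequence. Since $\Var t_1>0$, we have $v_k>0$. By \eqref{clt}, the threshold of the original network, centred at $ux$ and divided by $\sqrt x$, is asymptotically stochastically at most $\sqrt{v_k}\,\mathcal N$. Averaging the tail of $\sigma_k$ over this threshold, we get along the sequence
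\[
\liminf\frac{\Pi_k(x)}{\P(\sigma_k>ux)}\ge\E e^{-c_k\sqrt{v_k}\,\mathcal N}=e^{c_k^2v_k/2}>1 .
\]
This holds for every $k\in\K$, so \eqref{fmy} fails. \qed

\subsection{Reduction to the bottleneck}

From now on the assumptions of Theorem \ref{T3} are in force. In the truncated network we also condition each $t_m$ to be at most $\eps x$, and we add $\sum(t_m-a)$ to the sums defining $\Delta$. After decreasing $c_0$, the proofs of Lemmas \ref{empty}, \ref{Delta}(a) and \ref{fluid} and of \eqref{Ysmall} are unchanged.

The relation \eqref{PiY} also persists. Indeed, the event $F=\{\max_{m\le H}t_m\le\eps x\}$ has probability tending to $1$, and $\P(T_H\le x)$ is negligible. By Lemma \ref{onejump} with $\eps'$ in place of $\eps$, the contribution of $F^c$ to $\Pi_k(x)$ is, up to a negligible term, at most
\[
CHe^{-c\Lambda(\eps x)}\,\P(\sigma_k>(1-\eps')ux).
\]
This is negligible for small $\eps'$.

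All statements below refer to this truncated network. On $\{\Delta\le x\}$, \eqref{incr} now reads
\begin{equation}\label{incr2}
U_i(D)=\alpha_i|D|-\mu_iJ_i(D)+O(\delta|D|+\Delta).
\end{equation}

\begin{lemma}\label{path}
Let $j$ be the only bottleneck for $k$, let $\delta>0$ be small, and let $y\le x$. In the system $B_k(y)$ there is a stopping time $S\in[y,x]$ such that, on $\{\Delta\le x\}$,
\[
x-S\ge-W_y(x)-C\Delta,\qquad\text{and}\qquad|Z(S)|\le C\Delta\ \text{ if }S<x .
\]
\end{lemma}
\begin{proof}
On $[0,y]$, use Lemma \ref{comp} with $\overline Q=(U_k/R_{kk})e_k$. Then $E_k=0$. Since $k$ is blocked, $U_k(D)\ge-C(\delta|D|+\Delta)$. So for $i\ne k$ and $Q_i>0$ on $D$,
\[
E_i(D)\le(-g_i+C\delta)|D|+C\Delta\le C\Delta.
\]
Hence $E_i\le C\Delta$. Now
\[
E_i=\sum_lQ_l\Big(R_{li}-\frac{R_{lk}R_{ki}}{R_{kk}}\Big),
\]
and the bracket is the mean number of visits to $i$, starting from $l$, before $k$ is reached. It is non-negative, and at least $1$ for $l=i\ne k$. Therefore $Q_i\le C\Delta$ on $[0,y]$ for all $i\ne k$.

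For $t\ge y$, put $\widehat U(t)=U_j(t)-\mu_jI_j(t)$. By \eqref{incr2}, $\widehat U(D)=-g_j|D|+O(\delta|D|+\Delta)$ on every interval. Let
\[
S=x\wedge\inf\{t\ge y:\ \widehat U(t)\le0\}.
\]
The jumps of $\widehat U$ are bounded, so $\widehat U(S)\ge-C$. On $[y,S]$, use Lemma \ref{comp} with $\overline Q=(\widehat U^+/R_{kj})e_k$. By the first part, $E(y)=O(\Delta)$. We have $E_j=\mu_jI_j+O(1)$, and $I_j$ is constant while $Q_j>0$. For $i\ne j$ and $Q_i>0$ on $D$,
\[
E_i(D)\le\Big(-g_i+g_j\frac{R_{ki}}{R_{kj}}+C\delta\Big)|D|+C\Delta\le C\Delta,
\]
because $R_{ki}/g_i<R_{kj}/g_j$. Thus $E_i\le C\Delta$ on $[y,S]$ for all $i$. This gives $I_j(S)\le C\Delta$. If $S<x$, then $\overline Q(S)=0$, and so $|Z(S)|\le C\Delta$.

Next we bound $r_y$. Send $q\le C\Delta$ customers through the network one at a time, starting from stack positions that are at most $Cx$. At every stage, the vector $N$ of the numbers of services used satisfies
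\[
N_i\le q+(NP)_i+C(\delta|N|+\Delta).
\]
So $|N|\le C\Delta$, the indices stay below $H$ because $C_0$ is large, and the total work is at most $C\Delta$. Apply this to the customers outside $k$ at time $y$, and then to customer $0$. We get $r_y\le C\Delta$.

The quantity \eqref{work} is non-negative, so $W_y(S)\ge-C\Delta$. Finally, $W_y(x)\ge W_y(S)-(x-S)$.
\end{proof}

\begin{proposition}\label{laplace}
Fix $M$ and $\zeta>0$, and let $\eps$ be sufficiently small. If $\lambda=\lambda(x)\le M\vartheta$ and $\lambda x\to\infty$, then
\[
\liminf e^{x\gamma_k(\lambda)}\,\E e^{-\lambda Y}\ge1 .
\]
If $j$ is the only bottleneck for $k$, then also $\limsup e^{x\gamma_k(\lambda)}\,\E e^{-\lambda Y}\le1+\zeta$.
\end{proposition}
\begin{proof}
{\it Step 1: the exponents.} For the truncated laws, \eqref{exps} defines genuine functions of $\varphi\in[0,c\theta]$, with bounded derivatives up to order $d+1$. Choose $\varphi$ corresponding to the given $\lambda$. Then
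\[
\lambda/\varphi\to1-\rho_j+\rho^+,\qquad\gamma\sim u\lambda.
\]
Truncation changes the moments of order at most $d$ by $o(1/x)$. Also $x\lambda^{d+1}\to0$, since $(d+1)(1-\beta)>1$. Hence $x\gamma=x\gamma_k(\lambda)+o(1)$. By monotonicity of $B_k$,
\begin{equation}\label{int}
\E e^{-\lambda Y}=\int_0^x\lambda e^{-\lambda y}\,\P(B_k(y)>x)\,dy+e^{-\lambda x},
\end{equation}
and $e^{-\lambda x}=o(e^{-\gamma x})$.

{\it Step 2: change of measure.} For $y\le x$, use the construction of Section \ref{s42} and define $\widetilde\P_y$ as follows. Tilt the inter-arrival times by $e^{-\eta^+t_n}$ up to and including the first arrival after $y$, and then by $e^{-\eta t_n}$ up to and including the first arrival after $x$. Given the arrival times, tilt the route and service times of customer $n$ by $e^{\varphi\xi_n^+}$ if $0<T_n\le y$, and by $e^{\varphi\xi_n}$ if $y<T_n\le x$. Leave everything else unchanged.

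By \eqref{exps}, the normalising constants cancel, except for one that tends to $1$. If $O_t$ is the time from $t$ to the next arrival, then
\begin{equation}\label{LR}
\frac{d\P}{d\widetilde\P_y}=\exp\big\{\lambda y-\gamma x-\varphi W_y(x)+O(\varphi(1+O_y+O_x))\big\}.
\end{equation}
Note that $O_y,O_x\le C\Delta$.

A tilted route is again Markov. Its transition probabilities are proportional to $p_{l,i}\psi_i$, where $\psi_i=1+O(\varphi)$ is the mean of the remaining tilting factor from station $i$. The function $\psi$ may change when the route first reaches $k$. The service times counted in the tilt are exponentially tilted, and the others are unchanged.

So under $\widetilde\P_y$ each stack is a concatenation of initial segments of at most four i.i.d.\ sequences. Their means converge to the original ones, their moments of every order are bounded, and their exponential moments at $\theta$ are bounded as before. The variable $\Delta$ is at most the sum of the corresponding variables for these sequences. Put $h=x^{(1-\kappa)/2}$, so that $\theta h\to0$. Rosenthal's inequality with a union bound over blocks, and the proof of Lemma \ref{Delta}(a), give
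\begin{equation}\label{tD}
\widetilde\P_y(\Delta>h)=O(x^{-p})\ \text{ for every }p,\qquad\widetilde\E_ye^{c\theta\Delta}\le x^C,
\end{equation}
uniformly in $y$.

{\it Step 3: integration in $y$.} The $\widetilde\P_y$-laws of $(W_y,O_y,O_x)$ can be realised for all $y$ on one probability space. Take two independent i.i.d.\ sequences of inter-arrival times and works, one for each tilt. Use the first up to time $y$, and start the second at the first arrival after $y$.

Fix a small $\delta'>0$. As in \eqref{tD}, outside an event of probability $O(x^{-p})$, all sums over blocks of $n$ indices up to $H$ differ from their original means by at most $\delta'n+h$. Then, for all $y,y'\in[0,x]$ and $t\in[y,x]$,
\begin{gather*}
W_{y'}(x)-W_y(x)=(1-\rho_j+\rho^+)(y'-y)+O(\delta'|y'-y|+h),\\
W_0(x)=-(1-\rho_j)x+O(\delta'x+h),\\
W_y(t)\ge W_y(x)-Ch,\qquad O_y,O_x\le Ch .
\end{gather*}
So there is $y_1=(u+O(\delta'))x$ with
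\[
W_y(x)=(1-\rho_j+\rho^++O(\delta'))(y-y_1)+O(h).
\]
Recall that $\varphi h\to0$ and $\varphi x\to\infty$. Substitute $v=\varphi(1-\rho_j+\rho^+)(y-y_1)$ and let $\delta'\to0$. For any bounded, integrable and unimodal $f\ge0$, we get
\begin{equation}\label{renew}
\int_0^x\lambda\,\widetilde\E_yf(\varphi W_y(x))\,dy\to\int_{\mathbb R}f(v)\,dv .
\end{equation}

{\it Step 4: lower bound.} On the event of Step 3, $W_y(x)>Ch$ implies that $W_y>0$ on $[y,x]$. Combine \eqref{low}, \eqref{int}, \eqref{LR} and \eqref{renew}, with $f(v)=e^{-v}\mathbf 1\{v>v_0\}$ and $v_0>0$. This gives $\liminf e^{\gamma x}\E e^{-\lambda Y}\ge e^{-v_0}$. Let $v_0\to0$.

{\it Step 5: upper bound.} Let $M'=1+1/\zeta$ and $s=M'\varphi$. Apply Lemma \ref{empty} at the time $S$, and then Lemma \ref{path}:
\begin{align*}
\P(B_k(y)>x)&\le\E\min\big\{1,\ e^{s(C(1+|Z(S)|)-(x-S))}\big\}\\
&\le\E\min\big\{1,\ e^{s(W_y(x)+C\Delta)}\big\}.
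\end{align*}
On $\{\Delta>x\}$ the second inequality is trivial, since $W_y(x)\ge-x$. Put $f(v)=e^{-v}\min(1,e^{M'v})$, so that $f\le1$ and $\int f=1+\zeta$. By \eqref{LR},
\[
e^{\gamma x-\lambda y}\,\P(B_k(y)>x)\le\widetilde\E_y\big[e^{Cs\Delta}f(\varphi W_y(x))\big].
\]
Take $\eps$ so small that $2Cs\le c\theta$, with $c$ from \eqref{tD}. By the Cauchy--Schwarz inequality, the event $\{\Delta>h\}$ contributes $O(x^{-2})$. On its complement, $e^{Cs\Delta}\to1$ uniformly. Now \eqref{int} and \eqref{renew} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{s63}

On $\mathcal I=[ux/4,2x]$, consider the measure $m(dy)=\sqrt{|\Lambda_k''(y)|/(2\pi)}\,dy$. The function $-\Lambda_k''$ is eventually positive and regularly varying, and $x^2|\Lambda_k''(x)|\to\infty$. Suppose that a function $\Psi$, depending on $x$, satisfies
\[
\Psi'(y)=(1+o(1))\,|\Lambda_k''(y)|\,(y-y^*)
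\]
uniformly on $\mathcal I$, with $y^*\in[ux/2,x]$. The substitution $y=y^*+v|\Lambda_k''(y^*)|^{-1/2}$ and dominated convergence give
\begin{equation}\label{LM}
\int_{\mathcal I}e^{-\Psi(y)}\,m(dy)\sim e^{-\Psi(y^*)} .
\end{equation}

First take $\Psi(y)=\Lambda_k(y)+(z-y)\Lambda_k'(y)$, for which $y^*=z$. Uniformly in $z\in[ux/2,x]$,
\[
e^{-\Lambda_k(z)}\sim\int_{\mathcal I}e^{-\Lambda_k(y)+y\Lambda_k'(y)}\,e^{-\Lambda_k'(y)z}\,m(dy).
\]
For all $z\ge0$ the integral is at most $x^C$. By \eqref{Ysmall}, the event $\{Y<ux/2\}$ may therefore be ignored, and \eqref{PiY} becomes
\begin{equation}\label{mix}
\Pi_k(x)\sim\int_{\mathcal I}e^{-\Lambda_k(y)+y\Lambda_k'(y)}\ \E e^{-\Lambda_k'(y)Y}\,m(dy).
\end{equation}
Proposition \ref{laplace} holds along any admissible sequence $\lambda(x)$, so it applies uniformly to $\lambda=\Lambda_k'(y)$, $y\in\mathcal I$.

Next let $\Psi$ be the function minimised in \eqref{Phi}. Then
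\[
\Psi'(y)=|\Lambda_k''(y)|\,\big(y-x\gamma_k'(\Lambda_k'(y))\big).
\]
The last factor has derivative $1+O(x|\Lambda_k''(y)|)=1+o(1)$, and it vanishes at a point $y^*\sim ux$. So $\Psi(y^*)=\Phi_k(x)$.

By \eqref{mix}, Proposition \ref{laplace} and \eqref{LM}, we have $\Pi_k(x)\gtrsim e^{-\Phi_k(x)}$. If the bottleneck is unique, then also $\limsup\Pi_k(x)e^{\Phi_k(x)}\le1+\zeta$ for every $\zeta>0$. Theorem \ref{T1} completes the proof. \qed

\subsection{Examples of 2-server networks}

\begin{example}
Consider two stations in tandem with Poisson input. Let $\P(\sigma_1>x)=e^{-x^\beta}$, $0<\beta<1$, let $\sigma_2$ be light-tailed, and let $b_1<b_2<a$. Then $\K=\{1\}$, the bottleneck is station $2$, and $u=u_1=1-\rho_2$. Here $\xi=\xi^+=\sigma_2$ and $\lambda=\varphi$, so
\[
\gamma_1(\lambda)=\lambda-\frac1a\sum_{i=1}^d\frac{\E\sigma_2^i}{i!}\,\lambda^i .
\]
For $\beta<2/3$, Theorem \ref{T3} gives
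\[
\P(B>x)\sim\E\nu\,\exp\Big\{-(ux)^\beta+\frac{\beta^2\,\E\sigma_2^2}{2a}\,u^{2\beta-2}x^{2\beta-1}\Big\}.
\]
The big jump occurs at station $1$, but the correction is determined by station $2$.
\end{example}

\begin{example}\label{tie}
Now let $t_n\equiv a$, and let both stations of the tandem have the tail $e^{-x^\beta}$, with $\beta\in(1/2,1)$ and mean less than $a$. Both stations are bottlenecks for station $1$, and every choice of $k$ and $j$ gives the same function $\Phi$. We show that
\[
\P(B>x)\,e^{\Phi(x)}\to\infty .
\]

For $p\in(0,1)$, let $\sigma_n^p$ be the truncated service time of customer $n$ at station $1$ if $n\le px/a$, and at station $2$ otherwise. In the system $B_1(y)$, customer $n$ leaves no earlier than $y+\sigma_1^p+\cdots+\sigma^p_n$. Hence
\[
Y\le Y_p:=\sup_{t\le x}\Big(t-\sum_{1\le n\le t/a}\sigma_n^p\Big).
\]
Let $\lambda$ be of order $\vartheta$, so that $\lambda^2x\to\infty$. The $\sigma_n^p$ are i.i.d., so Step 4 above, with $j=k=1$, gives $\E e^{-\lambda Y_p}\gtrsim e^{-\gamma x}$. Here $\gamma=\lambda-a^{-1}\log\E e^{\lambda\sigma}$, with $\sigma$ a truncated service time. For $p<p'$,
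\begin{align*}
\E\min\big(e^{-\lambda Y_p},e^{-\lambda Y_{p'}}\big)&\le\E\exp\Big\{\frac\lambda2\sum_{1\le n\le x/a}(\sigma_n^p+\sigma_n^{p'})-\lambda x\Big\}\\
&\le Ce^{-\gamma x-c\lambda^2x},
\end{align*}
because $(\E e^{\lambda\sigma/2})^2\le e^{-c\lambda^2}\E e^{\lambda\sigma}$. A maximum of non-negative numbers is at least their sum minus the sum of their pairwise minima. Using $q$ distinct values of $p$, we get $\E e^{-\lambda Y}\gtrsim qe^{-\gamma x}$ for every $q$. The claim follows from \eqref{mix}, \eqref{LM} and Theorem \ref{T1}.
\end{example}

\section{Prospective generalisations}\label{s7}

If a station in $\K$ has several bottlenecks and $\Lambda(x)$ is not $o(\sqrt x)$, Theorem \ref{T1} still gives the exact asymptotics in terms of $\Pi_k$, but we have not evaluated $\Pi_k$ explicitly. Theorem \ref{T3} gives a lower bound. The proof of Theorem \ref{T2} gives the upper bound $\Pi_k(x)\le Ce^{C\Lambda(x)^2/x}\,\P(\sigma_k>u_kx)$ when $\E t_1^2<\infty$. Example \ref{tie} shows that no constant multiple of the right side of \eqref{main} can be the answer in general. The reason is that the station holding the backlog may change at many different times.

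Two other cases are not covered. One is the explicit formula beyond the square-root threshold when the inter-arrival times have much heavier tails than the service times. The other is that of nearly exponential tails such as $e^{-x/\log x}$, which lie outside $\mathcal H$.

\appendix
\section{Upper bound on the time to empty the network}

\begin{proof}[Proof of Lemma \ref{empty}]
By HTA, $\P(\sigma_k>y)\le Ce^{-\Lambda(y)/2}$ for all $k$, and $\Lambda(y)/y$ is eventually non-increasing. So for $s\le\Lambda(r)/(4r)$,
\[
\E e^{s(\sigma_k\wedge r)}=1+s\int_0^re^{sy}\,\P(\sigma_k>y)\,dy\le1+Cs .
\]
The number of visits of a customer has a geometric tail, and all moments of the service times are finite. Therefore the total weight $\widehat S$ of a customer starting from any station satisfies
\begin{equation}\label{mom}
\E e^{s\widehat S}\le1+Cs,\qquad\E\widehat S^2e^{s\widehat S}\le C,\qquad0\le s\le c\Lambda(r)/r .
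\end{equation}

Let $X_n$ be the time after $T_n$ needed to empty the network if no later customers are admitted. The network empties before $T_{n+1}$ if $X_n<t_{n+1}$. As in \cite{BF94}, hold the next $L$ customers at the entrance until they have all arrived and their predecessors have left. By (M1) and (I),
\[
X_{n+L}\le\big(X_n-(T_{n+L}-T_n)\big)^++X^0 .
\]
Here $X^0$ is the time to clear this group alone, and it is at most the total service time of the group. By (S) and \eqref{stab}, we can fix $L$ and $z_0$ such that $\E X_L^0<\E(T_L\wedge z_0)$.

By \eqref{stab}, there are also $s_0,\delta_0>0$ such that $\P(\widetilde S\le s_0,\ t_1>s_0+\delta_0)>0$. Fix an integer $L_0>z_0/\delta_0+1$. Call a group of $L_0$ consecutive customers {\it good} if each satisfies these two inequalities. If $X_n<z_0$ and the next group is good, then the network empties before that group has finished arriving. Indeed, until it empties, each arrival decreases $X$ by at least $\delta_0$.

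Put $\widehat X=X_n+z_1$ while the busy period lasts, and $\widehat X=0$ afterwards. Observe $\widehat X$ in steps of $L$ customers when $X_n\ge z_0$, and of $L_0$ customers otherwise. Its increment in one step is at most
\[
\chi=X^0-(T_{n+L}-T_n)\wedge z_0\qquad\text{or}\qquad\chi=\sum\widetilde S-z_1\mathbf 1\{\text{the group is good}\},
\]
respectively, where the sum is over the group. For large $z_1$, both means are at most $-c$. This holds uniformly in $r$, because truncation can only decrease $\chi$. Also $-C\le\chi\le\widehat S_*$, where $\widehat S_*$ is the total weight of the group.

Choose $C_2$ such that $\E(C_2\chi+\widehat S_*)\le-1$ in both cases. By \eqref{mom} and Taylor's formula, $\E e^{s(C_2\chi+\widehat S_*)}\le1$ for $s\le c_0\Lambda(r)/r$, if $c_0$ is small and $r$ is large. Hence
\[
\exp\big\{s\big(C_2\widehat X+\text{total weight of the groups so far}\big)\big\}
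\]
is a supermartingale. Start it at the first arrival. At that time $X$ is at most $|z|$ plus the weights of the initial customers and of the new one. Fatou's lemma and \eqref{mom} give the first bound of the lemma.

For the second bound, take $r=v$. If $V<v$ in the network truncated at $v$, then no truncated entry was used, and $V$ has the same value in the original network. Now apply the exponential Chebyshev inequality and enlarge $C$.

Finally, regarding a station as an exit can only decrease the loads and $\widetilde S$. So \eqref{stab} continues to hold, and the same proof applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKS} S. Asmussen, C. Kl\"uppelberg and K. Sigman. Sampling at subexponential times, with queueing applications. {\it Stochastic Process. Appl.} 79 (1999), 265--286.
\bibitem{BF94} F. Baccelli and S. Foss. Ergodicity of Jackson-type queueing networks. {\it Queueing Systems} 17 (1994), 5--72.
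\bibitem{BF04} F. Baccelli and S. Foss. Moments and tails in monotone-separable stochastic networks. {\it Ann. Appl. Probab.} 14 (2004), 612--650.
\bibitem{BFL} F. Baccelli, S. Foss and M. Lelarge. Tails in generalized Jackson networks with subexponential service-time distributions. {\it J. Appl. Probab.} 42 (2005), 513--530.
\bibitem{BDK} A. Baltr\=unas, D. J. Daley and C. Kl\"uppelberg. Tail behaviour of the busy period of a GI/GI/1 queue with subexponential service times. {\it Stochastic Process. Appl.} 111 (2004), 237--258.
\bibitem{BRZ} M. Bazhba, C.-H. Rhee and B. Zwart. Large deviations for stochastic fluid networks with Weibullian tails. arXiv:2202.12770.
\bibitem{CM} H. Chen and A. Mandelbaum. Discrete flow networks: bottleneck analysis and fluid approximations. {\it Math. Oper. Res.} 16 (1991), 408--446.
\bibitem{DS} D. Denisov and V. Shneer. Asymptotics for first-passage times of L\'evy processes and random walks. arXiv:0712.0728.
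\bibitem{FK} S. Foss and D. Korshunov. Sampling at a random time with a heavy-tailed distribution. {\it Markov Process. Related Fields} 6 (2000), 543--568.
\bibitem{FMY} S. Foss, M. Miyazawa and L. Yuan. Heavy-tail asymptotics for the length of a busy period in a Generalised Jackson Network. arXiv:2506.23310.
\bibitem{JM} P. Jelenkovi\'c and P. Mom\v cilovi\'c. Large deviations of square root insensitive random sums. {\it Math. Oper. Res.} 29 (2004), 398--406.
\bibitem{N} A. V. Nagaev. Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold, I and II. {\it Theory Probab. Appl.} 14 (1969).
\bibitem{SY} J. G. Shanthikumar and D. D. Yao. Stochastic monotonicity in general queueing networks. {\it J. Appl. Probab.} 26 (1989), 413--417.
\bibitem{Z} A. P. Zwart. Tail asymptotics for the busy period in the GI/G/1 queue. {\it Math. Oper. Res.} 26 (2001), 485--493.
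\end{thebibliography}
\end{document}
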